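\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\ha}{\hat\alpha}
\DeclareMathOperator{\Ad}{Ad}

\title{\bf Kink Sectors in Two-Dimensional Quantum Field Theory\\
(A Short Proof by Local Flips)}
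\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Schlingemann, any two vacua of a model with $P(\phi)_2$ plus
Yukawa$_2$ interaction are joined by a kink state of positive energy. The known
proof extends the dynamics to a non-local net, and to do so it goes back into
the construction of each model. We give a short proof in which the interaction
plays no part. We exchange the two vacua on a long interval, show that a small
translation changes the resulting vector by an amount which is small uniformly
in the length, and let the length tend to infinity. The argument applies to
every even, translation invariant dynamics with finite propagation speed on the
time-zero algebras of massive free Bose and Dirac fields.
\end{abstract}

\section{Introduction}

In one space dimension the complement of a bounded interval has two components,
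so a state may look like one vacuum on the left and like another on the right.
It is called a \emph{kink state} if, in addition, the space-time translations
act on its GNS space with positive energy. This last requirement is the hard
part of any construction.

J.~Fr\"ohlich \cite{Fr} constructed kink states in models whose vacua are
related by a symmetry. D.~Schlingemann removed the need for a symmetry, first
under abstract hypotheses on the vacua \cite{S1}, then for $P(\phi)_2$ models
\cite{S2}, and finally for models with $P(\phi)_2$ plus Yukawa$_2$ interaction
\cite[Theorem 3.2]{S3}. This paper gives a simpler proof of the last theorem.

The proof in \cite{S3}, which is the only one we know of, runs as follows.
Duality and the theory of standard split inclusions provide a unitary which
flips two copies of the theory on a half-line. It lies outside the quasi-local
algebra, so the interacting dynamics does not act on it. One therefore adjoins
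it to the net and shows that the dynamics extends. For $P(\phi)_2$ this uses the
Trotter formula. For Yukawa$_2$ the approximations by which Glimm and Jaffe
established finite propagation speed are carried through again on the enlarged
net. The extension yields a cocycle, and hence the translations of the kink. For
the spectrum condition one is referred to \cite{S1}, where it is derived from
the additivity of the spectrum under composition of kink and anti-kink.

We keep the two copies and the flip, but we apply the dynamics only to local
operators. There are three steps.

\paragraph{\it Step 1:}
The time-zero algebra is written as a chain of type I factors, one for each
integer (Lemma~\ref{chain}). This concerns free fields only.

\paragraph{\it Step 2:}
Let $W_n$ be the unitary which flips two copies of the chain on the sites
$0,\dots,n-1$. For a small translation $x$ and even $n$ we prove
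\[
 \ha_x(W_n)=u_x\,W_n\,\tau^n(u_x^*),
\]
where $\ha$ is the doubled dynamics, $\tau$ is the shift by one site, and the
local unitary $u_x$ is independent of $n$ and tends to $1$ as $x\to0$
(Proposition~\ref{key}).

\paragraph{\it Step 3:}
Let $\Omega$ be the product of the two vacuum vectors. By Step 2 the
translations act equicontinuously on the vectors $W_{2n}\Omega$. Covariance and
the spectrum condition therefore pass together to the limit $n\to\infty$, which
is the kink state (Lemma~\ref{limit}).

\medskip
The balance against \cite{S3} is this.
\begin{itemize}
\item[$\oplus$] There is no extended net and no separate argument for each
model. We need no duality, standard split inclusions, cocycle identity or
composition of sectors.
\item[$\oplus$] Bose and Fermi fields are treated together. The vacua need not
be pure or clustering.
\item[$\ominus$] The translations in the kink sector come from a limit, and we
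obtain no closed formula for them.
\end{itemize}

Several ingredients are borrowed. The doubling goes back to \cite{Fr}. The flip,
the form of the kink state, the use of Borchers' theorem for subrepresentations,
and the passage from quasi-equivalence to equivalence on half-lines are from
\cite{S1}. Step~1 is a form of the split property of free fields
\cite{Bu,Su,S2}. Chains of type I factors have recently been obtained from split
properties by Jones, Sopenko and Thorngren \cite{JST}, who treat free fermions
and rational conformal theories. Our direct proof of Step~1 combines the smooth
projections of Coifman and Meyer \cite{CM} with a local rotation of the kind
used in \cite{Fr}. The first half of Lemma~\ref{inner} is an elementary analogue
of M\"uger's theorem on the absence of localized sectors
\cite[Theorem 3.1]{Mu}. On-site flips of a doubled chain are a familiar tool for
quantum cellular automata \cite{ANW}. Sending a compensating charge to infinity
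is an old idea \cite{HK}, and so is the construction of positive energy
representations from limits of states with controlled energy (compare
\cite{BD}). What we believe to be new is Proposition~\ref{key} and its use in
place of the extension of the dynamics.

\section{Preliminaries}

Section~\ref{setting} fixes the setting, which is that of \cite{S3}.
Section~\ref{tools} contains a lemma on gradings and the classical theorems that
we quote. For purely bosonic models all gradings are trivial and may be ignored.

\subsection{Cauchy Data, Dynamics and States}\label{setting}

Fix a finite, non-empty family of free real scalar fields and free Dirac fields
of positive mass, taken at time zero on their Fock space. The test function
space $\cD$ is the direct sum of one copy of $C_c^\infty(\R,\R^2)$ for each
scalar field and one copy of $C_c^\infty(\R,\C^2)$ for each Dirac field. Let
$\mathcal V\subset\cD$ be a direct sum of subspaces of these summands. Then
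$\fM(\mathcal V)$ is the von Neumann algebra generated by the Weyl operators
$e^{i(\phi(f_1)+\dot\phi(f_2))}$ and the Dirac fields $\psi(f)$ with test
functions in $\mathcal V$.

For a bounded open interval $I$, the test functions supported in $I$ give the
algebra $\fM(I)$. Elements of these algebras are called \emph{local}. They
generate the C*-algebra $\fA=C^*(\fM)$. For a half-line $J$, the algebras
$\fM(I)$ with $I\subset J$ generate the C*-algebra $C^*(\fM,J)$.

Fermion parity grades $\fA$, and $|a|\in\{0,1\}$ denotes the degree of a
homogeneous element. Formulas containing degrees are extended linearly. Two
graded algebras \emph{graded-commute} if $ab=(-1)^{|a||b|}ba$ for $a$ in the
first and $b$ in the second. This holds for the algebras of disjoint intervals.

\begin{definition}\label{dyn}
A \emph{dynamics} is a one-parameter group $\alpha_t$ of automorphisms of $\fA$
which commutes with the grading and with the spatial translations, and for which
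there is a $v<\infty$ with
\[
 \alpha_t(\fM(I))\subset\fM\bigl(I+[-v|t|,v|t|]\bigr)\qquad\text{for all $I$ and $t$.}
\]
For $x=(t,\bx)\in\R^2$, we write $\alpha_x$ for $\alpha_t$ composed with the
translation by $\bx$.
\end{definition}

A \emph{positive energy group} is a strongly continuous unitary representation
of $\R^2$ with spectrum in the closed forward light cone. A state satisfies the
\emph{Borchers criterion} if a positive energy group implements $\alpha_x$ in
its GNS representation. It is \emph{locally normal} if it is normal on every
$\fM(I)$. Its GNS representation is then normal on every $\fM(I)$ and acts on a
separable space. A \emph{vacuum} is a locally normal state which is invariant
under all $\alpha_x$ and satisfies the Borchers criterion.

\paragraph{\it Remark:}
As is well known, a vacuum $\omega$ is even. Indeed, let $a$ be local, odd and
self-adjoint, and let $\bar a$ be the mean of $N$ widely separated translates of
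$a$. These anticommute, so $\omega(a)^2\le\omega(\bar a^2)\le\|a\|^2/N$ for
every $N$.

\subsection{Three Standard Tools}\label{tools}

A von Neumann algebra on a graded Hilbert space is called \emph{graded} if the
grading operator normalizes it.

\begin{lemma}\label{graded}
Let $\cN$ and $\cS$ be graded von Neumann algebras which graded-commute, and let
$\cN$ be a type I factor.
\begin{enumerate}
\item[(a)] $\cN\vee\cS$ is a type I factor if and only if $\cS$ is one. Every
homogeneous element of $\cN\vee\cS$ which graded-commutes with $\cN$ lies in
$\cS$.
\item[(b)] If $\iota:\cN\to\cS$ is an isomorphism preserving degrees, there is
an even self-adjoint unitary $s\in\cN\vee\cS$ with $sas=\iota(a)$ for all
$a\in\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The grading of $\cN$ is implemented by a self-adjoint unitary $g\in\cN$. It is
even, so it commutes with $\cS$. Hence $b\mapsto g^{|b|}b$ is a normal embedding
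of $\cS$ into $\cN'$. Since $\cN$ is a type I factor, we obtain an isomorphism
\[
 \cN\vee\cS\cong\cN\,\overline\otimes\,\cS,\qquad
 a\mapsto a\otimes1,\quad b\mapsto g^{|b|}\otimes b .
\]
If $c\in\cN\vee\cS$ is homogeneous and graded-commutes with $\cN$, then
$g^{|c|}c$ commutes with $\cN$ and is mapped into $1\otimes\cS$. Both claims in
(a) follow. For (b), identify $\cN$ with $B(\cL)$, where $\cL$ is graded by $g$,
and identify $\cS$ with $B(\cL)$ through $\iota$. The operator
$s(\xi\otimes\eta)=(-1)^{|\xi||\eta|}\eta\otimes\xi$ commutes with $g\otimes g$
and satisfies $s(a\otimes1)s=g^{|a|}\otimes a$.
\end{proof}

For a field of mass $m$ put $\mu(p)=(p^2+m^2)^{1/2}$. For a Dirac field put also
\[
 \Pi(p)=\tfrac12\bigl(1+(p\gamma^0\gamma^1+m\gamma^0)/\mu(p)\bigr),
\]
where $\gamma^0\gamma^1$ and $\gamma^0$ are anticommuting self-adjoint
involutions of $\C^2$. We regard $\mu$ and $\Pi$ as Fourier multipliers.

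\begin{theorem}[Shale \cite{Sh}; Shale and Stinespring \cite{SS}]\label{shale}
The following substitutions are unitarily implemented on Fock space.
\begin{enumerate}
\item[(a)] For a scalar field, $(f_1,f_2)\mapsto(Of_1,Of_2)$, where $O$ is
orthogonal on $L^2(\R,\R)$, both $O$ and $O^{-1}$ are bounded on the Sobolev
spaces $H^{\pm1/2}$, and $\mu^{1/2}O\mu^{-1/2}-\mu^{-1/2}O\mu^{1/2}$ is
Hilbert--Schmidt.
\item[(b)] For a Dirac field, $f\mapsto Of$, where $O$ is unitary on
$L^2(\R,\C^2)$ and $[\Pi,O]$ is Hilbert--Schmidt.
\end{enumerate}
\end{theorem}

\begin{theorem}[Borchers \cite{Bo}; Arveson \cite{Ar}]\label{borchers}
Let a positive energy group $U$ normalize a von Neumann algebra $\cR$. Then
there is a positive energy group $V$ with values in $\cR$ such that
$\Ad V(x)=\Ad U(x)$ on $\cR$. It can be chosen to commute with every unitary $G$
which normalizes $\cR$ and for which $\Ad G$ commutes on $\cR$ with all
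$\Ad U(x)$.
\end{theorem}

This is \cite[Theorem 3.2.46]{BR}, applied to the two light-like directions. The
spectral projections of the one-parameter group given there are built from the
ranges of the spectral subspaces of the action on $\cR$, so they commute with
every such $G$. In particular the two one-parameter groups commute with each
other, and $V$ is their product.

\section{On Kink States for an Arbitrary Dynamics}

We state the theorem in Section~\ref{result}. Sections~\ref{step1}
to~\ref{step3} carry out the three steps of its proof.

\subsection{The Main Result}\label{result}

The following notion is that of \cite[Definition 3.1]{S3}.

\begin{definition}
Let $\omega_1,\omega_2$ be vacua with GNS representations $\pi_1,\pi_2$. A
locally normal state $\omega$ with GNS representation $\pi$ is a \emph{kink
state interpolating $\omega_1$ and $\omega_2$} if it satisfies the Borchers
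criterion and, for some bounded interval with left complement $J_-$ and right
complement $J_+$, there are unitary equivalences
\[
 \pi|_{C^*(\fM,J_-)}\cong\pi_1|_{C^*(\fM,J_-)},\qquad
 \pi|_{C^*(\fM,J_+)}\cong\pi_2|_{C^*(\fM,J_+)} .
\]
\end{definition}

\begin{theorem}\label{main}
For every dynamics $\alpha$ and any two of its vacua $\omega_1,\omega_2$, there
is a kink state interpolating $\omega_1$ and $\omega_2$.
\end{theorem}

\subsection{From Cauchy Data to a Chain of Type I Factors}\label{step1}

\begin{lemma}\label{chain}
There is a graded type I factor $\cS_0$ whose translates
$\cS_k=\alpha_{(0,k)}(\cS_0)$, $k\in\Z$, graded-commute pairwise and satisfy,
for $k\le l$,
\begin{equation}\label{sandwich}
 \fM\bigl((k+\tfrac14,\,l+\tfrac34)\bigr)\subset\cS_k\vee\dots\vee\cS_l
 \subset\fM\bigl((k-\tfrac14,\,l+\tfrac54)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Define the reflection $R$ on $\cD$ by $(Rf)(\bx)=f(-\bx)$ for scalar fields and
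by $(Rf)(\bx)=\gamma^0f(-\bx)$ for Dirac fields. It commutes with $\mu$ and
$\Pi$. So Fock space is the tensor product of the Fock spaces belonging to
$R=-1$ and $R=1$, and $\fM((1-R)\cD)$ consists of all bounded operators on the
first of them. We rotate this type I factor onto a half-line.

Let $h$ be a smooth, real, odd function with $h(\bx)=\pi/4$ for $\bx\ge1/8$.
Since $Rh=-hR$, the operator $O=\cos h+(\sin h)R$ is unitary on $L^2$ and maps
$\cD$ onto itself, and
\[
 E:=O\,\tfrac12(1-R)\,O^*=\tfrac12\bigl(1-\sin2h-(\cos2h)R\bigr).
\]
Thus $E$ is an orthogonal projection, and $Ef$ equals $f$ on $(-\infty,-1/8]$
and vanishes on $[1/8,\infty)$. Moreover $Ef=f$ if $f$ is supported in the first
of these half-lines, and $Ef=0$ if $f$ is supported in the second.

We check that Theorem~\ref{shale} applies to $O$. As $R$ commutes with $\mu$ and
$\Pi$, it suffices to consider multiplication by $\chi=\cos h$ or $\sin h$. Here
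$\chi'\in C_c^\infty$, so $\chi$ is bounded on all Sobolev spaces. Up to a
constant, the two operators which must be Hilbert--Schmidt have the momentum
space kernels
\[
 \frac{\widehat{\chi'}(p-q)}{p-q}\,\frac{\mu(p)-\mu(q)}{\sqrt{\mu(p)\mu(q)}}
 \qquad\text{and}\qquad
 \frac{\widehat{\chi'}(p-q)}{p-q}\,\bigl(\Pi(p)-\Pi(q)\bigr).
\]
The law of cosines for the vectors $(p,m)$ and $(q,m)$ reads
\[
 (p-q)^2=(\mu(p)-\mu(q))^2+4\mu(p)\mu(q)\,\|\Pi(p)-\Pi(q)\|^2 .
\]
So both kernels are bounded by $|\widehat{\chi'}(p-q)|/\sqrt{\mu(p)\mu(q)}$.
This is square integrable, because
$\int\mu(q+r)^{-1}\mu(q)^{-1}dq\le\int\mu^{-2}<\infty$ for every $r$. Hence $O$
is unitarily implemented, and $\fM(E\cD)=\fM(O(1-R)\cD)$ is a type I factor. It
is graded, since its generators are homogeneous.

Let $E_k$ be the translate of $E$ by $k$. The support properties give
$E_lE_k=E_k$ for $k<l$, so the $P_k=E_{k+1}-E_k$ are mutually orthogonal
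projections. Put $\cS_k=\fM(P_k\cD)$. By the canonical commutation and
anticommutation relations, these algebras graded-commute pairwise, and $\cS_0$
graded-commutes with $\fM(E_0\cD)$. Since $\fM(E_0\cD)\vee\cS_0=\fM(E_1\cD)$,
Lemma~\ref{graded}(a) shows that $\cS_0$ is a type I factor. Finally, $P_kf$ is
supported in $[k-\frac18,k+\frac98]$, and $f=P_kf+\dots+P_lf$ if $f$ is
supported in $(k+\frac14,l+\frac34)$. This proves \eqref{sandwich}.
\end{proof}

\subsection{How Does the Dynamics Move a Local Flip?}\label{step2}

For $j=1,2$ let $(\cH_j,\pi_j,\Omega_j)$ be the GNS triple of $\omega_j$. As
$\omega_j$ is even, the grading is implemented by an operator $\Gamma_j$ fixing
$\Omega_j$. By Theorem~\ref{borchers} we may choose the implementing positive
energy group $U_j$ to commute with $\Gamma_j$. On $\cK=\cH_1\otimes\cH_2$,
graded by $\Gamma_1\otimes\Gamma_2$, put
\[
 \rho_1(a)=\pi_1(a)\otimes1,\qquad \rho_2(a)=\Gamma_1^{|a|}\otimes\pi_2(a),\qquad
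 U=U_1\otimes U_2,\qquad \Omega=\Omega_1\otimes\Omega_2 .
\]
The representations $\rho_1$ and $\rho_2$ graded-commute, and $U$ is an even
positive energy group which implements $\alpha_x$ in both.

We call $\fF_k=\rho_1(\cS_k)\vee\rho_2(\cS_k)$ the \emph{site} $k$. By
Lemma~\ref{graded}(a), finitely many sites generate a type I factor. Let $\fF$
be the union of these factors. It is a $*$-algebra with trivial centre. Every
automorphism of $\fF$ below preserves degrees and is normal on each of these
factors, so it is determined by its action on the sites.

By \eqref{sandwich} and Definition~\ref{dyn}, $\ha_x=\Ad U(x)$ is an
automorphism of $\fF$, and
\begin{equation}\label{speed}
 \ha_x(\fF_k)\subset\fF_{k-1}\vee\fF_k\vee\fF_{k+1}
 \qquad\text{if } v|t|+|\bx|\le\tfrac12 .
\end{equation}
The shift $\tau=\ha_{(0,1)}$ maps $\fF_k$ onto $\fF_{k+1}$ and commutes with
$\ha_x$. It preserves the state $\langle\Omega,\cdot\,\Omega\rangle$ of $\fF$,
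because $\langle\Omega,\rho_1(a)\rho_2(b)\Omega\rangle=\omega_1(a)\omega_2(b)$.

Lemma~\ref{graded}(b) gives even self-adjoint unitaries
$s_k=\tau^k(s_0)\in\fF_k$ with
\[
 s_k\,\rho_1(a)\,s_k=\rho_2(a)\qquad(a\in\cS_k).
\]
Being even, $s_k$ commutes with all other sites. We can therefore define two
involutive automorphisms of $\fF$ and a sequence of self-adjoint unitaries by
\[
 \varphi=\prod_{k\in\Z}\Ad s_k,\qquad \beta=\prod_{k\ge0}\Ad s_k,\qquad
 W_n=s_0s_1\cdots s_{n-1}.
\]
The global flip $\varphi$ exchanges $\rho_1(a)$ and $\rho_2(a)$ for every local
$a$. Hence it commutes with $\ha_x$.

\begin{lemma}\label{inner}
For $x$ near $0$ there are even unitaries $u_x\in\fB:=\fF_{-1}\vee\fF_0$ such
that
\[
 \ha_x\circ\beta\circ\ha_{-x}=\Ad u_x\circ\beta,
\]
and $u_x\to1$ strongly as $x\to0$.
\end{lemma}

\begin{proof}
Take $x$ as in \eqref{speed} and put $\sigma_x=\ha_x\beta\ha_{-x}\beta$. When we
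evaluate $\sigma_x$ on $\fF_k$, we may replace both factors $\beta$ by the
identity if $k\le-2$, and by $\varphi$ if $k\ge1$. So $\sigma_x$ fixes every
site other than $-1$ and $0$ pointwise. Therefore $\sigma_x^{\pm1}(\fB)$
graded-commutes with these sites, and Lemma~\ref{graded}(a) gives
$\sigma_x(\fB)=\fB$. Since $\beta=\Ad W_2$ on the sites $k\le1$, we also have
\begin{equation}\label{cont}
 \sigma_x(b)=\Ad\bigl(\ha_x(W_2)W_2\bigr)(b)\longrightarrow b
 \qquad\text{strongly as $x\to0$, for $b\in\fB$.}
\end{equation}

Identify $\fB$ with $B(\cL)$ for a graded Hilbert space $\cL$. This does not
change the strong topology on bounded sets. On $\fB$ we have $\sigma_x=\Ad u_x$
for a unitary $u_x\in\fB$. It is unique up to a phase, and hence homogeneous.
Fix a homogeneous unit vector $\xi\in\cL$, let $e$ be the projection onto it,
and choose the phase so that $\langle\xi,u_x\xi\rangle\ge0$. By \eqref{cont},
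\[
 \langle\xi,u_x\xi\rangle^2=\langle\xi,\sigma_x(e)\xi\rangle\longrightarrow1 .
\]
Thus $u_x$ is even for small $x$, and $u_x\xi\to\xi$. It follows that
$u_xb\xi=\sigma_x(b)u_x\xi\to b\xi$ for all $b\in\fB$, that is, $u_x\to1$
strongly. An even $u_x$ commutes with the remaining sites, so $\sigma_x=\Ad u_x$
on all of $\fF$.
\end{proof}

\begin{proposition}\label{key}
For $x$ as in Lemma~\ref{inner} and every even $n\ge2$,
\begin{equation}\label{identity}
 \ha_x(W_n)=u_x\,W_n\,\tau^n(u_x^*).
\end{equation}
Consequently the unit vectors $\xi_n=W_{2n}\Omega$, $n\ge1$, satisfy
\begin{equation}\label{equi}
 \sup_n\|(U(x)-1)\xi_n\|\longrightarrow0\qquad\text{as }x\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $u=u_x$. The automorphism $\ha_x\beta\ha_{-x}=\Ad u\circ\beta$ is an
involution, so it also equals $\beta\circ\Ad u^*$. Conjugating the relation
$\Ad s_0=\beta\circ\tau\beta\tau^{-1}$ by $\ha_x$ therefore gives
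\[
 \Ad\ha_x(s_0)=(\Ad u\circ\beta)\circ\tau\circ(\beta\circ\Ad u^*)\circ\tau^{-1}
 =\Ad\bigl(u\,s_0\,\tau(u^*)\bigr).
\]
As $\fF$ has trivial centre, $\ha_x(s_0)=c\,u\,s_0\,\tau(u^*)$ for a phase $c$.
Apply $\tau^k$ and multiply over $k=0,\dots,n-1$. The product telescopes:
\[
 \ha_x(W_n)=c^n\,u\,W_n\,\tau^n(u^*).
\]

To prove \eqref{identity} we show that $c^2=1$. Put $A=us_0$ and $B=s_{-1}u^*$,
both in $\fB$. For $n\ge2$ the last formula reads
\[
 \ha_x(W_n)=c^n\,A\,(s_1\cdots s_{n-2})\,\tau^n(B).
\]
The three operators on the right are even and belong to disjoint sets of sites,
so they commute. Since $W_n^2=1$, squaring gives
\[
 1=c^{2n}A^2\,\tau^n(B^2)\qquad(n\ge2).
\]
Now $\tau^n(B^2)$ commutes with the factor $\fB$, which contains $A^2$. So $A^2$
is a scalar, and then so is $B^2$. Comparing $n=2$ with $n=3$ yields $c^2=1$.

For even $n$ we now have $U(x)W_n\Omega=uW_n\tau^n(u^*)U(x)\Omega$. Hence
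\begin{align*}
 \|(U(x)-1)W_n\Omega\|
 &\le\|(U(x)-1)\Omega\|+\|(\tau^n(u^*)-1)\Omega\|+\|(u-1)W_n\Omega\|\\
 &=\|(U(x)-1)\Omega\|+\|(u_x-1)\Omega\|+\|(u_x-1)s_0\Omega\| .
\end{align*}
Here we used that $\tau$ preserves the state of $\Omega$, and that
$s_1\cdots s_{n-1}$ commutes with $\fB$. The last line is independent of $n$ and
tends to $0$ by Lemma~\ref{inner}.
\end{proof}

\subsection{Positive Energy and Interpolation}\label{step3}

On any given $\fM(I)$ we have $W_{2n}\rho_1(\cdot)W_{2n}=\beta\circ\rho_1$ for
all large $n$. So the sequence in
\begin{equation}\label{omega}
 \omega(a)=\lim_{n\to\infty}\langle\xi_n,\rho_1(a)\xi_n\rangle
\end{equation}
is eventually constant on $\fM(I)$, and $\omega$ is an even, locally normal
state of $\fA$. Let $\fA_-$ and $\fA_+$ be the norm closures of
$\bigcup_n\cS_{-n}\vee\dots\vee\cS_{-1}$ and $\bigcup_n\cS_0\vee\dots\vee\cS_n$.
By the definition of $\beta$,
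\begin{equation}\label{agree}
 \omega=\omega_1\ \text{ on }\fA_-,\qquad \omega=\omega_2\ \text{ on }\fA_+ .
\end{equation}

\begin{lemma}\label{limit}
The state $\omega$ satisfies the Borchers criterion.
\end{lemma}

\begin{proof}
Let $X$ be the linear span of the sequences $(U(y)\rho_1(a)\xi_n)_{n\ge1}$, with
$y\in\R^2$ and $a$ local. We have
\[
 \|(U(x)-1)U(y)\rho_1(a)\xi_n\|
 \le\|a\|\,\|(U(x)-1)\xi_n\|+\|\rho_1(\alpha_x(a)-a)\xi_n\| .
\]
The last term tends to $0$ as $x\to0$ for each $n$. For $|x|\le1$ it is
independent of $n$ once $n\ge n_0(a)$, because the operators $\alpha_x(a)-a$
then lie in one algebra $\fM(I)$. With \eqref{equi} we get
\begin{equation}\label{equi2}
 \sup_n\|(U(x)-1)\eta_n\|\longrightarrow0\qquad\text{as $x\to0$, for all $\eta\in X$.}
\end{equation}

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $\tilde\cK$ be the
Hilbert space obtained from $X$ and the form
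$\langle\eta,\zeta\rangle=\lim_{\mathcal U}\langle\eta_n,\zeta_n\rangle$ by
removing null vectors and completing. Acting termwise, $U(x)$ and $\rho_1(a)$
for local $a$ preserve $X$. They define a unitary group $\tilde U$ and, by
continuity, a representation $\tilde\rho$ of $\fA$ in which $\tilde U$
implements $\alpha_x$. By \eqref{equi2}, $\tilde U$ is strongly continuous.

Again by \eqref{equi2}, the uniformly bounded functions
$x\mapsto\langle\eta_n,U(x)\eta_n\rangle$ are equicontinuous. They therefore
converge along $\mathcal U$ uniformly on compact sets. For $f\in L^1(\R^2)$ this
gives
\[
 \int f(x)\langle\eta,\tilde U(x)\eta\rangle\,dx
 =\lim_{\mathcal U}\int f(x)\langle\eta_n,U(x)\eta_n\rangle\,dx .
\]
The right side is zero whenever $\int f(x)e^{ipx}dx$ vanishes for all $p$ in the
closed forward light cone. So $\tilde U$ is a positive energy group.

By \eqref{omega}, the vector $\xi=(\xi_n)\in\tilde\cK$ induces $\omega$. The GNS
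space of $\omega$ is thus the closure of $\tilde\rho(\fA)\xi$.
Theorem~\ref{borchers} provides an implementing positive energy group inside
$\tilde\rho(\fA)''$, and this group leaves the GNS space invariant.
\end{proof}

\begin{lemma}\label{half}
If two even, locally normal states agree on $\fA_-$, then their GNS
representations are unitarily equivalent on $\fA_-$. The same holds for $\fA_+$.
\end{lemma}

\begin{proof}
Let $(\cH,\pi,\Phi)$ be the GNS triple of either state, with grading operator
$\Gamma$ fixing $\Phi$. Let $\pi_-$ be the representation of $\fA_-$ on the
closure of $\pi(\fA_-)\Phi$. Its equivalence class depends only on the
restriction of the state to $\fA_-$. So it suffices to show that $\pi|_{\fA_-}$
is equivalent to the countably infinite multiple of $\pi_-$.

The unitary $Z=(1+i\Gamma)/(1+i)$ satisfies $Z\pi(b)Z^*=(i\Gamma)^{|b|}\pi(b)$.
Hence $Z\pi(\fA_+)Z^*$ commutes with $\pi(\fA_-)$. For $a\in\fA_-$ and
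homogeneous $b\in\fA_+$, the vector $Z\pi(b)Z^*\pi(a)\Phi$ equals $\pi(ab)\Phi$
up to a phase. These vectors are total in $\cH$, by \eqref{sandwich} and local
normality. So the subrepresentation $\pi_-$ has central support $1$, and it is
quasi-equivalent to $\pi|_{\fA_-}$. As $\cH$ is separable, their countably
infinite multiples are unitarily equivalent.

Finally, the commutant of $\pi(\fA_-)$ contains the type I factor
$Z\pi(\cS_0)Z^*$, which is infinite-dimensional by \eqref{sandwich}. So
$\pi|_{\fA_-}$ is equivalent to its own countably infinite multiple. For $\fA_+$
exchange left and right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The state $\omega$ is locally normal, and it satisfies the Borchers criterion by
Lemma~\ref{limit}. By \eqref{agree} and Lemma~\ref{half}, its GNS representation
is equivalent to $\pi_1$ on $\fA_-$ and to $\pi_2$ on $\fA_+$. By
\eqref{sandwich}, $\fA_-$ contains $C^*(\fM,(-\infty,-1))$ and $\fA_+$ contains
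$C^*(\fM,(1,\infty))$.
\end{proof}

\section{Application to $P(\phi)_2$ and Yukawa$_2$ Models}

We now recover \cite[Theorem 3.2]{S3}.

\begin{corollary}
Any two vacua of a model with $P(\phi)_2$ plus Yukawa$_2$ interaction are
interpolated by a kink state.
\end{corollary}

\begin{proof}
The Cauchy data are the time-zero algebras of a massive scalar field and a
massive Dirac field, or of the scalar field alone for a pure $P(\phi)_2$ model.
The time evolution, constructed in \cite{GJ,Sc}, commutes with the spatial
translations and has propagation speed at most $1$. This is the hypothesis
$\alpha\in\mathrm{dyn}(\fM)$ of \cite[Theorem 3.2]{S3}. It also commutes with
the grading, because the cutoff Hamiltonians which implement it locally commute
with fermion parity. So it is a dynamics in the sense of Definition~\ref{dyn},
and Theorem~\ref{main} applies.
\end{proof}

\paragraph{\it Remark:}
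For Wess--Zumino models whose superpotential has degree greater than three,
\cite{S3} obtains kink states only on the unproved assumption that the dynamics
is extendible. Theorem~\ref{main} makes that assumption unnecessary. One still
needs an infinite volume dynamics as in Definition~\ref{dyn} and locally normal
vacua, and we make no claim about their existence.

\section{Conclusion and Outlook}

The proof used the free fields only to obtain the chain of Lemma~\ref{chain}.
Theorem~\ref{main} therefore holds for every graded-local net of Cauchy data on
a separable Hilbert space which admits such a chain of infinite type I factors.
Two questions raised in \cite{S3} are not addressed here.

\paragraph{Irreducible kinks:}
We do not claim that the state \eqref{omega} is pure, and we have not studied
the decomposition of its GNS representation.

\paragraph{Higher dimensions:}
The bound \eqref{equi} is uniform because an interval has two end points,
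whatever its length. In higher dimensions the boundary of the flipped region
grows with the region, and our argument gives no such bound.

\end{document}
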